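# The spectrum of global representations: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrero, Barthel, Pol, Strickland and Williamson proved that the Balmer spectrum of global representations of finite abelian $p$-groups has infinite Krull dimension and infinite Cantor–Bendixson rank. They also computed the spectrum for families of bounded rank and for VI-modules. We give short, self-contained proofs of these theorems. The main tools are an explicit alternating sum of surjections and a dimension count. The same argument determines the whole spectrum for finite abelian $p$-groups.

## 1. Introduction

### Setting

Fix a field $k$ of characteristic zero. Let $\mathcal U$ be an isomorphism-closed full subcategory of the category of finite groups and conjugacy classes of surjections. Write $G\ge H$ if $G$ surjects onto $H$. This orders the set $\pi_0\mathcal U$ of isomorphism classes.

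A *global representation* is a functor $\mathcal U^{\rm op}\to\mathrm{Mod}\,k$. Tensor products are pointwise, and the unit $\mathbf 1$ is the constant functor $k$. Put $e_G=k[\operatorname{Hom}_{\mathcal U}(-,G)]$, so that $\operatorname{Hom}(e_G,M)=M(G)$. A *projective* will mean a summand of a finite sum of objects $e_G$.

Let $\mathcal K=\mathcal K(\mathcal U)$ be the category of compact objects in the derived category. As for modules over any small linear category, these are, up to isomorphism, the bounded complexes of projectives. We make the two standing assumptions of [1].

* $\mathcal U$ is *widely closed*: for surjections $G\leftarrow T\to H$ in $\mathcal U$, the image of $T$ in $G\times H$ lies in $\mathcal U$.
* $\mathbf 1\in\mathcal K$. This is automatic if $\mathcal U$ contains the trivial group.

*Ideal* means thick tensor ideal of $\mathcal K$, and $\langle\,\cdot\,\rangle$ denotes the ideal generated. The spectrum $\operatorname{Spc}\mathcal K$ is the set of prime ideals, with the sets $\operatorname{supp}X=\{\mathfrak p:X\notin\mathfrak p\}$ as a basis of closed sets. It is quasi-compact [3, Prop. 2.14]. Each $G\in\mathcal U$ gives a *group prime* $\{X:X(G)\text{ is acyclic}\}$.

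Let $\mathcal A(p)$ and $\mathcal E_p$ be the families of finite abelian and elementary abelian $p$-groups. Let $\mathbb N^+=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$. For a space $Y$, let $\delta Y$ be the closed subspace of non-isolated points.

### The theorems

The following results are due to Barrero, Barthel, Pol, Strickland and Williamson [1]. We keep their lettering and begin with the main theorem.

**Theorem C.** *If $\mathcal U\supseteq\mathcal A(p)$, then $\operatorname{Spc}\mathcal K$ has infinite Krull dimension. It also has infinite Cantor–Bendixson rank, that is, $\bigcap_{r\in\mathbb N}\delta^r\operatorname{Spc}\mathcal K\neq\emptyset$.*

We also prove the theorems from which it is deduced in [1], and the other spectrum theorems in the introduction of that paper.

**Theorem F.** *If $\mathcal V\subseteq\mathcal U$ is nonempty and closed under finite products, subgroups and quotients, then $\{X:X(G)\text{ is acyclic for all }G\in\mathcal V\}$ is prime.*

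**Theorem G.** *The primes of $\mathcal K(\mathcal E_p)$ are the group primes and $0$. The open sets are the sets of group primes and the whole space. Every ideal is radical and principal.*

**Theorem A.** *The map $X\mapsto\operatorname{type}X=\{n:X(\mathbb F_p^n)\text{ is not acyclic}\}$ induces a bijection from principal ideals of $\mathcal K(\mathcal E_p)$ to subsets of $\mathbb N$ that are cofinite or empty.*

By Pontryagin duality, $\mathcal K(\mathcal E_p)$ is the category of compact derived VI-modules.

Let $\widehat{\mathcal U}$ consist of the topologically finitely generated profinite groups $\Gamma$ in which the open normal subgroups $N$ with $\Gamma/N\in\mathcal U$ are cofinal. Put $\mathfrak p_\Gamma=\{X:\operatorname{colim}_N H_*X(\Gamma/N)=0\}$. Give $\pi_0\widehat{\mathcal U}$ the topology generated by the sets $\{\Gamma:\Gamma\text{ surjects onto }H\}$, for $H\in\mathcal U$, and their complements.

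**Theorem H.** *If all groups in $\mathcal U$ are $r$-generated, then $\Gamma\mapsto\mathfrak p_\Gamma$ is a homeomorphism $\pi_0\widehat{\mathcal U}\to\operatorname{Spc}\mathcal K$, and every ideal is radical.*

This includes the $r$-submultiplicative families of [1], and also [1, Thm. 12.5]. There one assumes in addition an essentially finite reflective filtration $\mathcal U[n]$, and takes the topology induced by the maps sending $\Gamma$ to its largest quotient in $\mathcal U[n]$. That quotient and the finite set of all quotients of $\Gamma$ in $\mathcal U[n]$ determine each other, so the two topologies agree.

**Theorem B.** *For abelian $p$-groups of rank at most $r$, the spectrum is homeomorphic to $S_r=\{v\in(\mathbb N^+)^r:v_1\ge\dots\ge v_r\}$. Its Cantor–Bendixson rank is $r$.*

**Theorem E.** *Let $\mathcal U$ be a quotient-closed family of $p$-groups. Every prime is a group prime if and only if $\pi_0\mathcal U$ is finite. In that case the spectrum is the discrete space $\pi_0\mathcal U$.*

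Theorem D of [1], a comparison with global spectra, is independent of these results and is not treated here.

### Previous proofs

In [1], the Krull dimension statement and Theorems A, F and G rest on a theorem about torsion-free homology classes from the companion paper [2, Thm. 7.7, Cor. 7.11]. That theorem uses thin complexes and the growth of global representations.

Theorems B and H are proved in stages. One computes the spectrum for essentially finite families, constructs reflective filtrations, applies Gallauer's continuity theorem, and identifies the resulting inverse limit [1, §§5, 7–12]. The Cantor–Bendixson part of Theorem C then follows using a recollement and the Neeman–Thomason localization theorem.

Xu has since studied Serre ideals [6] and localizing ideals [7]. For the cyclic groups of prime order he computes the spectrum directly, by asking which $e_G$ a prime omits [7, Prop. 3.10]. I know of no other proofs of the theorems above.

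### What is new

We derive the theorems from one dichotomy, Proposition 3, and use no result of [1] or [2].

* An explicit cycle replaces the growth theory.
* Choosing a group that maximizes $\dim X(G)$ replaces the essentially finite case, the reflective filtrations and the continuity theorem.
* Theorem C is proved without computing any spectrum. Its proof is complete at the end of §4.
* One argument, Theorem 5, classifies primes and ideals both for bounded rank and for VI-modules.

Theorem 5 also applies to $\mathcal A(p)$ and determines its spectrum (§7), a problem left open in [1].

Some ingredients are old. Lemma 1 is essentially in Pol–Strickland [5, §4], and we reprove it. The cancellation in Proposition 3 is the usual passage to a minimal complex, which also underlies the thin complexes of [2]. The signs in Lemma 2 come from inclusion–exclusion, as in the cross-effects of Eilenberg and Mac Lane.

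## 2. Two lemmas

Every morphism $\alpha$ of $\mathcal U$ is an epimorphism. Hence $\alpha^*$ is injective on each $e_H$, and so on every projective.

**Lemma 1.** *Let $G,H,T\in\mathcal U$.*

(a) *$e_G\otimes e_H$ is a summand of a finite sum of objects $e_W$ with $W\ge G$ and $W\ge H$. In particular, tensor products of projectives are projective.*

(b) *For a projective $P$, the natural map*
$$\mu\colon e_G\otimes_k P(G)\to e_G\otimes P,\qquad \alpha\otimes x\mapsto\alpha\otimes\alpha^*x,$$
*is a split monomorphism.*

(c) *If $T\ge G$, then $e_T\in\langle e_G\rangle$.*

*Proof.* (a) Let $W$ run over the subgroups of $G\times H$ that lie in $\mathcal U$ and project onto both factors. By wide closure, a pair of surjections $G\leftarrow T\to H$ is the same thing as a surjection from $T$ onto one such $W$. So $e_G\otimes e_H$ is the object of coinvariants of $\bigoplus_W e_W$ under conjugation by $G\times H$. It is a summand, by averaging.

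(b) Sums and retracts of split monomorphisms are split monomorphisms, so we may take $P=e_H$. Then $\mu$ linearizes the injection of set-valued functors $(\alpha,\beta)\mapsto(\alpha,\beta\alpha)$. The complement of its image is a subfunctor, because $\eta\gamma=\beta\alpha\gamma$ implies $\eta=\beta\alpha$. This gives the splitting.

(c) Since $e_G(T)\ne0$, part (b) makes $e_T$ a summand of $e_T\otimes e_G$. ∎

For a finite group $G$, let $R$ be its set of elements of prime order. Consider the product $\prod_{S\subseteq R}G$. For $g\in R$, let $y_g$ be the element whose $S$-coordinate is $g$ if $g\in S$, and $1$ otherwise. Let $G^\sharp$ be the subgroup generated by the diagonal copy of $G$ and all the $y_g$. The projections $\alpha_S\colon G^\sharp\to G$ are surjective.

If $G,G^\sharp\in\mathcal U$, we obtain an operator, natural in the global representation $M$:
$$z=\sum_{S\subseteq R}(-1)^{|S|}\alpha_S^*\colon\ M(G)\longrightarrow M(G^\sharp).$$

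**Lemma 2.** *For $M=e_H$, the operator $z$ is zero if $H\not\cong G$, and injective if $H=G$.*

*Proof.* If $H\not\cong G$, any surjection $\beta\colon G\to H$ kills some $g\in R$. For $S\not\ni g$, the maps $\beta\alpha_S$ and $\beta\alpha_{S\cup\{g\}}$ agree on the generators of $G^\sharp$. So the terms of $z(\beta)$ cancel in pairs.

Now let $H=G$, so that $e_G(G)$ has basis $\operatorname{Out}G$. For $\theta\in\operatorname{Out}G$, the kernel of $\theta\alpha_S$ contains $y_g$ exactly when $g\notin S$. So the morphism $\theta\alpha_S$ determines $S$. It then determines $\theta$, since $\alpha_S$ is an epimorphism. Thus the $\theta\alpha_S$ are distinct basis vectors of $e_G(G^\sharp)$, and $z$ is injective. ∎

## 3. The dichotomy

A *directed family* is a nonempty downward closed subset $D\subseteq\pi_0\mathcal U$ in which any two members have a common upper bound. Call $D$

* *bounded* if there is an $r$ such that all its members are $r$-generated;
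* *$\sharp$-closed* if $G\in D$ implies $G^\sharp\in D$.

"For large $T\in D$" means for all $T\in D$ above some fixed member of $D$. Define two ideals:
$$J_D=\langle e_H:H\notin D\rangle,\qquad \mathfrak p_D=\{X:X(T)\text{ is acyclic for large }T\in D\}.$$
We have $e_H(T)\neq0$ exactly when $T\ge H$. Hence objects of $J_D$ are acyclic at every $T\in D$, and
$$e_G\notin\mathfrak p_D\iff G\in D.\tag{1}$$

**Proposition 3.** *Let $D$ be bounded or $\sharp$-closed, and let $X\in\mathcal K$. Then there is $G\in D$ such that*
$$\text{(i)}\ \ e_G\otimes X\in J_D\qquad\text{or}\qquad\text{(ii)}\ \ e_G\in\langle J_D,X\rangle .$$
*If $D$ is $\sharp$-closed, then (i) can be replaced by $X\in J_D$.*

*Proof.* Take $X$ to be a bounded complex of projectives.

*The bounded case.* If $T$ is $r$-generated, then $\dim e_H(T)\le|H|^r$. So we can choose $G\in D$ maximizing $\dim X(G)=\sum_i\dim X_i(G)$. Lemma 1 gives an exact sequence of complexes of projectives
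$$0\to e_G\otimes_k X(G)\xrightarrow{\ \mu\ }e_G\otimes X\to C\to0 .$$
For $T\in D$ we have
$$\dim C(T)=\dim e_G(T)\cdot\bigl(\dim X(T)-\dim X(G)\bigr)\le0 .$$
So each term of $C$ vanishes on $D$. It is therefore a quotient, hence a summand, of a finite sum of objects $e_H$ with $H\notin D$. Thus $C\in J_D$.

The complex of vector spaces $X(G)$ is homotopy equivalent to its homology. So $e_G\otimes_kX(G)$ is isomorphic in $\mathcal K$ to a finite sum of shifts of $e_G$. If the sum is empty we get (i), and otherwise we get (ii).

*The $\sharp$-closed case.* Hom spaces between projectives are finite-dimensional. By Krull–Schmidt, each term of $X$ is a sum of indecomposable summands of objects $e_H$, where we use one $H$ from each isomorphism class. Since $\operatorname{Hom}(e_G,e_H)=0$ for $G\in D$ and $H\notin D$, the summands with $H\in D$ form a subcomplex. The quotient lies in $J_D$. So we may assume that only groups in $D$ occur.

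Whenever a component of the differential between two indecomposables is an isomorphism, cancel the pair by Gaussian elimination. This preserves the homotopy type, so we may assume that no component is an isomorphism. The algebra $\operatorname{End}(e_G)=k[\operatorname{Out}G]$ is semisimple. By Schur's lemma, all components between summands of the same $e_G$ are now zero.

If $X=0$ we are done. Otherwise let $X_n$ be the top nonzero term, with differential $d\colon X_n\to X_{n-1}$. Let $P\subseteq e_G$ be one of its indecomposable summands. Since $P$ is a quotient of $e_G$, there is a nonzero $x\in P(G)$. Put $T=G^\sharp\in D$ and $y=zx\in X_n(T)$.

By Lemma 2, $y\ne0$. The nonzero components of $dx$ lie in spaces $e_H(G)$ with $H\not\cong G$. So Lemma 2 also gives $dy=z(dx)=0$.

By Lemma 1(b), the map
$$e_T\to e_T\otimes X_n,\qquad\alpha\mapsto\alpha\otimes\alpha^*y,$$
has a retraction. The map defines a chain map $\Sigma^ne_T\to e_T\otimes X$ because $dy=0$. The retraction is a chain map because $X_{n+1}=0$. So $\Sigma^ne_T$ is a summand of $e_T\otimes X$, and (ii) holds for the group $T$. ∎

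**Corollary 4.** *If $D$ is bounded or $\sharp$-closed, then $\mathfrak p_D$ is prime. We have $X\in\mathfrak p_D$ in case (i) and $X\notin\mathfrak p_D$ in case (ii). If $D$ is $\sharp$-closed, then*
$$\mathfrak p_D=J_D=\{X:X(T)\text{ is acyclic for all }T\in D\}.$$

*Proof.* Evaluate at any $T\in D$ with $T\ge G$. This kills $J_D$ but not $e_G$. So $X(T)$ is acyclic in case (i), and is not acyclic in case (ii).

In particular, if $X,Y\notin\mathfrak p_D$, then both have nonzero homology for large $T\in D$. By the Künneth formula, so does $X\otimes Y$. The ideal $\mathfrak p_D$ is proper by (1), so it is prime. The last assertion follows from the last sentence of Proposition 3. ∎

**Proof of Theorem F.** The family $\mathcal V$ is directed, because it is closed under quotients and products. It is $\sharp$-closed, because $G^\sharp$ is a subgroup of a power of $G$. Apply Corollary 4. ∎

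## 4. Proof of Theorem C

*Krull dimension.* The abelian groups killed by $p^l$ form a $\sharp$-closed directed family $D(l)$. By Corollary 4,
$$J_{D(0)}\supseteq J_{D(1)}\supseteq J_{D(2)}\supseteq\cdots$$
is a chain of primes. The inclusions are strict by (1).

*Cantor–Bendixson rank.* For a partition $\lambda$, write $A_\lambda=\bigoplus_i\mathbb Z/p^{\lambda_i}$. Pad finite sequences with zeros and compare them entrywise. Then $A_\lambda\le A_\nu$ exactly when $\lambda\le\nu$. Each non-increasing sequence $v$ in $\mathbb N^+$ gives a directed family
$$D_v=\{A_\lambda:\lambda\le v\}.$$
For $v\in S_r$ this family is bounded. By Corollary 4 and (1), we obtain an injection
$$f\colon S_r\to\operatorname{Spc}\mathcal K,\qquad v\mapsto\mathfrak p_{D_v}.$$

Given a bounded complex of projectives $X$, choose $l$ with $p^l\ge|H|$ for the finitely many $e_H$ involved in $X$. Every surjection from $T\in\mathcal A(p)$ onto such an $H$ factors through $T/p^lT$, so $X(T)\cong X(T/p^lT)$. Hence $X\in f(v)$ if and only if $X(A_{\min(v,l)})$ is acyclic. The entrywise minimum $\min(v,l)$ is locally constant in $v$, so $f$ is continuous.

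For $r\ge1$, the isolated points of $S_r$ are those with $v_1<\infty$: any other point is approximated by replacing its infinite entries by a large integer. Thus $\delta S_r\cong S_{r-1}$, and
$$\delta^rS_r\text{ is a single point.}\tag{2}$$

A continuous injection sends non-isolated points to non-isolated points. By induction, $f$ maps $\delta^jS_r$ into $\delta^j\operatorname{Spc}\mathcal K$ for all $j$. So the decreasing closed sets $\delta^r\operatorname{Spc}\mathcal K$ are all nonempty. By quasi-compactness, so is their intersection. ∎

## 5. All primes and all ideals

**Theorem 5.** *Suppose that every directed family in $\mathcal U$ is bounded or $\sharp$-closed. Then $D\mapsto\mathfrak p_D$ is a bijection from directed families to primes of $\mathcal K$. Every ideal is an intersection of primes, and hence radical.*

*Proof.* The map is well defined and injective by Corollary 4 and (1). Consider the following condition on a proper ideal $I$, which every prime satisfies:
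$$e_G\otimes X\in I\ \Longrightarrow\ e_G\in I\ \text{ or }\ X\in I.\tag{$*$}$$

*Step 1. A proper ideal $I$ satisfying $(*)$ has the form $\mathfrak p_D$.*

Put $D=\{G:e_G\notin I\}$. This set is nonempty because the $e_G$ generate $\mathcal K$. It is downward closed by Lemma 1(c). If $G,H\in D$, then $e_G\otimes e_H\notin I$ by $(*)$, so Lemma 1(a) gives $W\in D$ above both. Thus $D$ is a directed family, and $J_D\subseteq I$.

Apply Proposition 3 to any $X\in\mathcal K$. In case (i), $X\in I$ by $(*)$. In case (ii), $X\notin I$ because $e_G\notin I$. By Corollary 4, $I=\mathfrak p_D$.

*Step 2. An ideal $I$ that is maximal among those omitting a given object $Z$ satisfies $(*)$.*

Put $e=e_G$, and suppose that $e\otimes X\in I$ while $e,X\notin I$. By maximality $Z\in\langle I,X\rangle$, so $e\otimes Z\in I$.

Define $\Delta\colon e\to e\otimes e$ by $\alpha\mapsto\alpha\otimes\alpha$, and $\varepsilon\colon e\to\mathbf 1$ by $\alpha\mapsto1$. Then $(\varepsilon\otimes1)\Delta=\mathrm{id}$. So in the tensor triangulated quotient $\mathcal K/I$, any map $h\colon e\otimes M\to Z$ equals the composite
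$$e\otimes M\xrightarrow{\Delta\otimes1}e\otimes e\otimes M\xrightarrow{1\otimes h}e\otimes Z\xrightarrow{\varepsilon\otimes1}Z .$$
This is zero, since $e\otimes Z=0$ in $\mathcal K/I$. Hence no object of the thick subcategory generated by all $e\otimes M$ has a nonzero map to $Z$. But $Z$ lies in that subcategory, since $Z\in\langle I,e\rangle$ by maximality. So $Z=0$ in $\mathcal K/I$, contradicting $Z\notin I$.

Step 1 gives surjectivity. By Zorn's lemma and the two steps, any ideal omitting $Z$ lies in a prime omitting $Z$. This gives the last assertion. ∎

## 6. The remaining theorems

**Proof of Theorems A and G.** The directed families in $\mathcal E_p$ are the bounded families $\{\mathbb F_p^m:m\le n\}$ and the $\sharp$-closed family $\mathcal E_p$. By Theorem 5, the primes are the group primes and $J_{\mathcal E_p}=0$, and every ideal is determined by the primes containing it. So $\langle X\rangle$ and $\operatorname{type}X$ determine each other. If $X\ne0$, Proposition 3 gives some $e_G\in\langle X\rangle$, so $\operatorname{type}X$ is cofinite.

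We next show that every cofinite set occurs. The object $e_{\mathbb F_p}$ has type $\mathbb N\setminus\{0\}$. For $n\ge1$, let $E_n$ be the $GL_n(\mathbb F_p)$-coinvariants of $e_{\mathbb F_p^n}$, which is a projective. A basis of $E_n(\mathbb F_p^m)$ is indexed by the subspaces of codimension $n$ in $\mathbb F_p^m$. There is exactly one such subspace if and only if $m=n$. So the cone of $\varepsilon\colon E_n\to\mathbf 1$ has type $\mathbb N\setminus\{n\}$. Finite tensor products of these objects, including $\mathbf 1$, realize all cofinite sets. This proves Theorem A.

The nonempty supports are therefore exactly the cofinite subsets of the spectrum that contain the prime $0$. Their intersections are all the subsets containing $0$, which gives the topology. Finally, a nonzero ideal lies in only finitely many primes, all of them group primes. It is generated by any object lying in exactly those primes. ∎

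**Proof of Theorem H.** Every directed family is bounded, so Theorem 5 applies. It remains to translate it into profinite language and to identify the topology. Homomorphisms of profinite groups are taken to be continuous.

*Points.* For $\Gamma\in\widehat{\mathcal U}$, the quotients of $\Gamma$ in $\mathcal U$ form a directed family $D(\Gamma)$.

Conversely, a directed family $D$ is countable, so it has a cofinal chain $G_1\leftarrow G_2\leftarrow\cdots$. The generating $r$-tuples of the $G_i$ form an inverse system of nonempty finite sets. Hence $\Gamma=\lim G_i$ is topologically $r$-generated. Every finite quotient of $\Gamma$ factors through some $G_i$, so $\Gamma\in\widehat{\mathcal U}$ and $D(\Gamma)=D$.

If $D(\Gamma)=D(\Gamma')$, a classical argument gives $\Gamma\cong\Gamma'$. The sets of surjections $\Gamma\to\Gamma'/N$ are finite and nonempty, so their inverse limit gives a surjection $\Gamma\to\Gamma'$. There is likewise a surjection $\Gamma'\to\Gamma$. Taking preimages under the composite permutes the finitely many open normal subgroups of $\Gamma$ of each index. So its kernel lies in all of them and is trivial.

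Thus $\Gamma\mapsto D(\Gamma)$ is a bijection from $\pi_0\widehat{\mathcal U}$ to directed families. In particular, $\pi_0\widehat{\mathcal U}$ is Hausdorff.

For a bounded complex of projectives $X$, the complexes $X(\Gamma/N)$ have bounded dimension and injective transition maps. These maps are therefore eventually isomorphisms. Hence $\mathfrak p_\Gamma=\mathfrak p_{D(\Gamma)}$, and $\Gamma\mapsto\mathfrak p_\Gamma$ is a bijection.

*Topology.* For $H\in\mathcal U$, form the Koszul complex of $\varepsilon\colon e_H\to\mathbf 1$:
$$L_H=(\cdots\to\Lambda^2e_H\to e_H\to\mathbf 1).$$
It is bounded because $\dim e_H(T)\le|H|^r$. Each $\Lambda^ie_H$ is a summand of $e_H^{\otimes i}$, so $L_H\in\mathcal K$. If $T\ge H$, then $L_H(T)$ is the Koszul complex of a nonzero linear form and is acyclic. Otherwise $L_H(T)=k$.

So $\operatorname{supp}L_H$ is the complement of $\operatorname{supp}e_H=\{\mathfrak p_\Gamma:\Gamma\text{ surjects onto }H\}$, and both sets are clopen. The map $\mathfrak p_\Gamma\mapsto\Gamma$ is thus a continuous bijection from a quasi-compact space to a Hausdorff space. It is a homeomorphism. ∎

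**Proof of Theorem B.** Every directed family $D$ of abelian $p$-groups equals $D_v$, where $v$ is the entrywise supremum of its partitions. Indeed, if $\lambda\le v$, then each of the finitely many nonzero entries of $\lambda$ is dominated by the corresponding entry of some member of $D$. A common upper bound of these members lies above $A_\lambda$.

By Theorem 5, the map $v\mapsto\mathfrak p_{D_v}$ is a bijection from $S_r$ to the spectrum. It is continuous by the argument of §4. Its source is compact and its target is Hausdorff by Theorem H, so it is a homeomorphism. The rank is given by (2). ∎

**Proof of Theorem E.** If $\pi_0\mathcal U$ is finite, then $\widehat{\mathcal U}=\mathcal U$, and Theorem H applies.

Otherwise, note that a nontrivial $p$-group has a normal subgroup of order $p$, and that there are finitely many groups of each order. König's lemma gives a chain $G_0\leftarrow G_1\leftarrow\cdots$ in $\mathcal U$ with $|G_i|=p^i$. The functor $X\mapsto\operatorname{colim}_iX(G_i)$ is exact and monoidal, so the objects it sends to acyclic complexes form a prime. This prime contains no $e_{G_i}$. A group prime contains $e_{G_i}$ for all large $i$. ∎

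## 7. The whole spectrum for abelian $p$-groups

This section is not needed for the theorems above.

**Theorem 6.** *Let $S_\infty$ be the set of non-increasing sequences $v_1\ge v_2\ge\cdots$ in $\mathbb N^+$.*

1. *The map $v\mapsto\mathfrak p_v:=\mathfrak p_{D_v}$ is a bijection $S_\infty\to\operatorname{Spc}\mathcal K(\mathcal A(p))$. Every ideal is radical.*
2. *For $v\ne w$, we have $\mathfrak p_v\subseteq\mathfrak p_w$ if and only if $w\le v$ and $v$ has no zero entry.*
3. *A set of primes is closed if and only if it is closed in the product topology of $S_\infty$ and closed under passing to smaller primes.*

*Proof.* 1. As in the proof of Theorem B, the directed families are the $D_v$. If $v$ has a zero entry, then $D_v$ is bounded. Otherwise $D_v$ is closed under $G\mapsto G\times\mathbb Z/p$. For an abelian $p$-group $G$, the group $G^\sharp$ is the direct product of the diagonal and the elementary abelian group $\ker\alpha_\emptyset$ generated by the $y_g$. So $D_v$ is $\sharp$-closed. Now apply Theorem 5.

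2. By (1), the inclusion forces $w\le v$, so assume this. If $v$ has no zero entry, then $\mathfrak p_v=J_{D_v}\subseteq J_{D_w}\subseteq\mathfrak p_w$. If $v_{r+1}=0$, choose $H\in D_v\setminus D_w$. The part of $L_H$ in degrees at most $|H|^r$ lies in $\mathfrak p_v$ but not in $\mathfrak p_w$.

3. The spectrum is a spectral space, and the closure of a point consists of the primes it contains [3, §2]. The constructible topology of a spectral space is compact, and a subset is closed exactly when it is constructibly closed and closed under specialization [4].

The sets $\operatorname{supp}e_{A_\lambda}=\{\mathfrak p_v:\lambda\le v\}$ are constructibly clopen. They and their complements generate the product topology, which is Hausdorff. Hence the constructible and product topologies coincide. ∎
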